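\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\BF}{\mathsf{BF}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sig}{\mathsf{\Sigma}}
\newcommand{\hei}{\operatorname{hei}}
\newcommand{\wt}{\widetilde}

\title[Greedy Vectors and Invertible Sheaves]{Greedy Vectors and Invertible Sheaves\\ on Permutohedral Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Norledge showed that attaching an invertible sheaf on permutohedral space to each Boolean function defines a strong homomorphism of bimonoids. We give a short, self-contained proof. Over the chart of a linear order, the sheaf is generated by a single monomial, whose exponent is the greedy vector of the function. Greedy vectors commute with the bimonoid operations, so all the comparison maps carry these generators to one another. This gives their invertibility, their naturality and every coherence law at once.
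\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Labeled objects can often be joined and split: objects on two disjoint sets produce an object on the union, and an object on the union produces one on each set. Aguiar-Mahajan's bimonoids in species axiomatize this situation \cite{AM10,AM20,AM22}. Linear orders form a bimonoid under concatenation and restriction. The toric varieties of the permutohedra form a bimonoid $\bC\Sigma$, called \emph{permutohedral space}, whose operations are the inclusions of boundary strata and the forgetful maps of Losev-Manin \cite{LM00,NO23,Nor22}. Pullback along these maps turns sheaves of modules into a bimonoid $\Mod$, in which the axioms hold up to canonical isomorphism. A further example is Aguiar-Ardila's bimonoid $\BF$ of Boolean functions \cite[Section 12.1]{AA23}.

Norledge attaches an invertible sheaf $\cO_z$ to each integer-valued Boolean function $z$. His main theorem \cite[Theorem 8.6]{Nor22} says that
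\[
\varphi:\BF\to\Mod,\qquad z\mapsto\cO_z
\]
is a strong homomorphism of bimonoids. That is, four explicit families of maps, which compare pullbacks of $\cO_z$ with the sheaves of other Boolean functions, are natural isomorphisms satisfying a list of coherence laws. His proof determines products and faces of affine cones called plates, constructs the four families separately, and evaluates the laws case by case on stalks of iterated tensor products. We know of no other proof.

We deduce the theorem, for the same sheaves and the same maps, from one identity. Given a linear order $C$, let $v_C(z)$ be the additive function which agrees with $z$ on the initial segments of $C$. Each bimonoid operation $\alpha$ acts covariantly on linear orders and contravariantly on Boolean functions, and
\[
v_C(\alpha^*z)=\alpha^*v_{\alpha C}(z).
\]
The monomial with exponent $v_C(z)$ generates $\cO_z$ over the chart of $C$. The identity shows that each comparison map sends generator to generator. The same is then true of both sides of any coherence law, so the two sides are equal.

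The ingredients are classical. The $v_C(z)$ are Edmonds' greedy vectors \cite{Edm70}, also known as Shapley's marginal vectors \cite{Sha71}, and using them as local generators is an instance of toric Cartier data \cite[Section 4.2]{CLS11}. For submodular $z$, the identity describes the vertices of products and faces of generalized permutohedra, and is implicit in \cite[Sections 5 and 12]{AA23}. Closest in method is the work of Berget-Eur-Spink-Tseng \cite[Section 5]{BEST23}, who obtain the Hopf-theoretic behavior of tautological classes of matroids from greedy bases at torus-fixed points. Beck-Klivans-Ross \cite{BKR26} likewise restrict and contract families of monomials indexed by linear orders. Our contribution is to apply this method to the isomorphisms between sheaves, where it removes the coherence calculations.

Part~\ref{part1} recalls the definitions. In Part~\ref{part2}, Section~\ref{sec:bf} proves the identity, Section~\ref{sec:space} constructs the bimonoids $\bC\Sigma$ and $\Mod$, and Section~\ref{sec:main} proves the theorem, which is Theorem~\ref{thm:main}. We take only definitions from \cite{Nor22}. From algebraic geometry, the proof assumes the construction of a toric variety from its fan and the functoriality of pullback of modules.

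\part{Bimonoid Background}\label{part1}

\section{Bimonoids and Homomorphisms}

\subsection{Compositions}

A \emph{composition} $F=(S_1,\dots,S_k)$ of a finite set $I$ is a surjection $I\to\{1,\dots,k\}$, listed by its fibers $S_i$, which are called \emph{lumps}. Its \emph{initial segments} are the sets $S_1\sqcup\dots\sqcup S_i$ for $0\le i\le k$. Write $G\le F$ if every initial segment of $G$ is one of $F$. The meet $F\wedge G$ has as its initial segments those common to $F$ and $G$. The \emph{Tits product} $FG$ of $F$ with $G=(T_1,\dots,T_l)$ lists the nonempty sets $S_i\cap T_j$ in lexicographic order of $(i,j)$.

\subsection{Arrows and Relations}

To handle all the operations together, we view a bimonoid as a functor on a category given by generators and relations, a point of view due to Aguiar-Mahajan \cite{AM20}. Consider the directed graph whose vertices are all compositions, with four kinds of \emph{arrows}
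\[
\sigma:F\to F':=F\circ\sigma,\qquad \beta:F\to\wt F:=\beta\circ F,\qquad \mu_{F,G}:F\to G,\qquad \Delta_{F,G}:G\to F.
\]
Here $\sigma:J\to I$ is a bijection, $\beta$ is a permutation of $\{1,\dots,k\}$, and $G\le F$. Identity bijections, identity permutations, $\mu_{F,F}$ and $\Delta_{F,F}$ are read as empty paths. Writing paths from right to left, we have ten kinds of \emph{relations} $u\sim w$ between paths with the same endpoints. The first nine are
\begin{align*}
\beta\,\sigma&\sim\sigma\,\beta, &
\tau\,\sigma&\sim[\sigma\circ\tau], &
\gamma\,\beta&\sim[\gamma\circ\beta],\\
\sigma\,\mu_{F,G}&\sim\mu_{F',G'}\,\sigma, &
\beta\,\mu_{F,G}&\sim\mu_{\wt GF,\wt G}\,\hat\beta, &
\mu_{G,E}\,\mu_{F,G}&\sim\mu_{F,E},\\
\sigma\,\Delta_{F,G}&\sim\Delta_{F',G'}\,\sigma, &
\hat\beta\,\Delta_{F,G}&\sim\Delta_{\wt GF,\wt G}\,\beta, &
\Delta_{F,G}\,\Delta_{G,E}&\sim\Delta_{F,E},
\end{align*}
where $E\le G\le F$, brackets denote the single arrow of a composite bijection or permutation, and $\hat\beta$ reorders $F$ into $\wt GF$. The tenth is the \emph{bimonoid axiom}
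\begin{equation}\label{eq:axiom}
\mu_{GF,G}\,\beta\,\Delta_{FG,F}\sim\Delta_{G,E}\,\mu_{F,E},
\end{equation}
where $E\le F,G$ and $\beta$ reorders $FG$ into $GF$.

A \emph{bimonoid in species} assigns an object of some category to each composition and a morphism to each arrow, so that related paths have equal composites.

A \emph{bimonoid in $\mathsf{Cat}$-valued cospecies} $\mathsf h$ assigns a category $\mathsf h[F]$ to each composition, a functor $\alpha^*:\mathsf h[Q]\to\mathsf h[P]$ to each arrow $\alpha:P\to Q$, and a natural isomorphism $c:u^*\Rightarrow w^*$ to each relation $u\sim w$. Here $u^*$ is the composite functor along $u$. The multiplication of $\mathsf h$ is $\Delta^*_{F,G}$ and its comultiplication is $\mu^*_{F,G}$. The isomorphisms $c$ must satisfy the coherence conditions of \cite[Sections 1.3 and 2.1]{Nor22}, each of which equates two pastings of the $c^{\pm1}$ leading from one given path to another. We do not need the list, because in our examples \emph{any} two such pastings agree. This is so in particular if $\mathsf h$ is \emph{strict}, meaning that every $c$ is an identity.

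\subsection{Strong Homomorphisms}

Let $\mathsf h$ and $\mathsf k$ be bimonoids in $\mathsf{Cat}$-valued cospecies. Suppose we are given functors $\varphi:\mathsf h[F]\to\mathsf k[F]$ and, for each arrow $\alpha:P\to Q$, isomorphisms
\[
\theta_\alpha:\alpha^*\varphi(x)\to\varphi(\alpha^*x)
\]
natural in $x\in\mathsf h[Q]$. Extend $\theta$ to paths by taking the identity for an empty path, and letting $\theta_{u\alpha}$ be the composite
\begin{equation}\label{eq:paste}
\alpha^*u^*\varphi(x)\xrightarrow{\ \alpha^*\theta_u\ }\alpha^*\varphi(u^*x)\xrightarrow{\ \theta_\alpha\ }\varphi(\alpha^*u^*x).
\end{equation}
Then $(\varphi,\theta)$ is a \emph{strong homomorphism} if, for every relation $u\sim w$,
\begin{equation}\label{eq:coh}
\varphi(c)\circ\theta_u=\theta_w\circ c\ :\ u^*\varphi(x)\to\varphi(w^*x).
\end{equation}
In \cite{Nor22}, the maps $\theta_\alpha$ for $\alpha=\sigma,\beta,\Delta_{F,G},\mu_{F,G}$ are called $\sigma_F,\beta_F,\Phi_{F,G},\Psi_{F,G}$ respectively. The ten cases of \eqref{eq:coh} are the three laws of \cite[Section 1.4]{Nor22} and the seven laws of \cite[Section 2.2]{Nor22}.

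\subsection{The Bimonoid of Compositions}\label{sec:sigma}

For $F=(S_1,\dots,S_k)$, let $\Sig[F]$ be the set of tuples $H=(H_1,\dots,H_k)$ with $H_i$ a composition of $S_i$, ordered componentwise. An \emph{initial segment} of $H$ is an initial segment of some $H_i$. In particular, each $S_i$ is one. The maximal elements of $\Sig[F]$ are the tuples of linear orders, which we call \emph{chambers}.

An arrow $\alpha:P\to Q$ gives a map $\Sig[P]\to\Sig[Q]$, $H\mapsto\alpha H$. Namely, $\sigma$ relabels, $\beta$ reorders the components, $\mu_{F,G}$ concatenates the components within each lump of $G$, and $\Delta_{F,G}$ restricts to the lumps of $F$. These maps preserve $\le$ and take chambers to chambers. They form the classical bimonoid of compositions \cite{AM10}. To check a relation, take two labels in one lump of its target. Up to a common relabeling, both paths compare them as $H$ does if they share a lump of the source, and as the source does otherwise.

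Given $G\le F$, let $R_i$ be the union of those lumps of $F$ which precede $S_i$ and lie in the same lump of $G$ as $S_i$. Directly from the definitions:
\begin{enumerate}
\item[(a)] if $A$ is an initial segment of $H\in\Sig[G]$, then each $A\cap S_i$ is an initial segment of $\Delta_{F,G}H$;
\item[(b)] if $A\subseteq S_i$ is an initial segment of $H\in\Sig[F]$, then $R_i$ and $R_i\sqcup A$ are initial segments of $\mu_{F,G}H$.
\end{enumerate}

\part{Sheaves on Permutohedral Space}\label{part2}

Throughout this part, $F=(S_1,\dots,S_k)$ is a composition of $I$.

\section{Boolean Functions and Greedy Vectors}\label{sec:bf}

\subsection{Boolean Functions}

A \emph{Boolean function} on a finite set assigns an integer to each subset, and $0$ to the empty set. Let $\BF[F]$ be the abelian group of tuples $z=(z_1,\dots,z_k)$ with $z_i$ a Boolean function on $S_i$. We write $z(A):=z_i(A)$ for $A\subseteq S_i$. The \emph{height} of $z$ is
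\[
\hei_F(z):=\big(z(S_1),\dots,z(S_k)\big).
\]
We identify a vector $h\in\bZ I$ with the additive function $h(A)=\sum_{a\in A}h_a$, so that $\bZ I\subseteq\BF[F]$. As a category, $\BF[F]$ has one morphism $z\to z+d$ for each $z$ and each $d\in\bZ I$, and no others.

The arrows act by
\begin{equation}\label{eq:bf}
\begin{aligned}
(\sigma^*z)(A)&=z(\sigma^{-1}A), &\qquad (\Delta^*_{F,G}z)(A)&=\textstyle\sum_i z(A\cap S_i),\\
(\beta^*z)(A)&=z(A), & (\mu^*_{F,G}z)(A)&=z(R_i\sqcup A)-z(R_i)\quad\text{for }A\subseteq S_i.
\end{aligned}
\end{equation}
These are group homomorphisms. On vectors, $\sigma^*$ relabels the coordinates and the other three act as the identity. Hence all four are functors.

\subsection{Greedy Vectors}

Let $z\in\BF[F]$ and let $C\in\Sig[F]$ be a chamber. The \emph{greedy vector} $v_C(z)\in\bZ I$ is the unique vector which agrees with $z$ on the initial segments of $C$. Its coordinate at $a\in S_i$ is $z(A\sqcup\{a\})-z(A)$, where $A$ is the set of predecessors of $a$ in $C_i$.

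\begin{lem}\label{lem:greedy}
For each arrow $\alpha:P\to Q$, chamber $C\in\Sig[P]$ and $z\in\BF[Q]$,
\[
v_C(\alpha^*z)=\alpha^*v_{\alpha C}(z).
\]
\end{lem}
\begin{proof}
By \eqref{eq:bf}, (a) and (b), the values of $\alpha^*z$ on initial segments of $C$ depend only on the values of $z$ on initial segments of $\alpha C$. They are therefore unchanged when $z$ is replaced by $v_{\alpha C}(z)$. So the vector $\alpha^*v_{\alpha C}(z)$ has the defining property of $v_C(\alpha^*z)$.
\end{proof}

As a first consequence, we recover Aguiar-Ardila's bimonoid.

\begin{cor}\label{cor:bf}
The functors \eqref{eq:bf} make $\BF$ a strict bimonoid.
\end{cor}
\begin{proof}
Related paths $u\sim w$ act in the same way on chambers and on vectors, so
\[
v_C(u^*z)=u^*v_{uC}(z)=w^*v_{wC}(z)=v_C(w^*z)
\]
for all $C$. Every subset of a lump is an initial segment of some chamber, hence $u^*z=w^*z$. The functors also agree on morphisms, since parallel morphisms in $\BF[F]$ are equal.
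\end{proof}

\section{Permutohedral Space and Its Modules}\label{sec:space}

\subsection{Charts and Structure Maps}

For $H\in\Sig[F]$ and $z\in\BF[F]$, put
\[
\M_{H,z}:=\big\{h\in\bZ I\ \big|\ \hei_F(h)=\hei_F(z),\ \ h(A)\le z(A)\text{ for all initial segments $A$ of $H$}\big\}.
\]
Let $\M_H:=\M_{H,0}$, and let $\bC[\M_H]$ be its monoid algebra, with basis the monomials $f^m$, $m\in\M_H$. \emph{Permutohedral space} $\bC\Sigma^F$ is the product of the toric varieties of the braid fans over $S_1,\dots,S_k$. By construction \cite[Section 3.1]{CLS11}, it is glued from the affine charts $U_H:=\operatorname{Spec}\bC[\M_H]$. For $K\le H$ the inclusion $\M_H\subseteq\M_K$ makes $U_K$ an open subset of $U_H$, and in general $U_H\cap U_K=U_{H\wedge K}$. In particular, the charts of chambers cover $\bC\Sigma^F$.

For an arrow $\alpha:P\to Q$ and $H\in\Sig[P]$, the structure map $U_H\to U_{\alpha H}$ of \cite[Section 5]{Nor22} is given on monomials by
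\begin{equation}\label{eq:fun}
\alpha^*f^m=
\begin{cases}
f^{\alpha^*m}&\text{if }\hei_P(\alpha^*m)=0,\\
0&\text{otherwise,}
\end{cases}
\qquad m\in\M_{\alpha H}.
\end{equation}

\begin{prop}\label{prop:space}
Formula \eqref{eq:fun} defines morphisms $\alpha:\bC\Sigma^P\to\bC\Sigma^Q$ with $\alpha(U_H)\subseteq U_{\alpha H}$, and these make $\bC\Sigma$ a bimonoid in species.
\end{prop}
\begin{proof}
For $\sigma$ and $\beta$, the formula is an isomorphism $\bC[\M_{\alpha H}]\to\bC[\M_H]$. For $\Delta_{F,G}$ it is an inclusion of algebras, by (a). Now let $\alpha=\mu_{F,G}$ and $m\in\M_{\alpha H}$. The numbers $m(R_i)$ are nonpositive by (b), and they all vanish exactly when $\hei_F(m)=0$. In that case $m(A)=m(R_i\sqcup A)\le0$ for each initial segment $A\subseteq S_i$ of $H$, so $m\in\M_H$. Nonpositivity also shows that $\hei_F$ vanishes on a sum in $\M_{\alpha H}$ if and only if it vanishes on both summands. So \eqref{eq:fun} is again an algebra homomorphism. In all cases the formula does not depend on $H$, so the maps glue.

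Along a path, $f^m$ is just relabeled if $m$ has height zero at every composition visited, and is sent to $0$ otherwise. In the first nine relations, this condition reads $\hei_F(m)=0$ on both sides, up to relabeling. In \eqref{eq:axiom}, with $G=(T_1,\dots,T_l)$, it reads $m(S_i\cap T_j)=0$ for all $i,j$ on the left, and $m(S_i)=m(T_j)=0$ for all $i,j$ on the right. The former implies the latter. Conversely, assume the latter and let $A$ be an initial segment of $F$. By (b) and (a), each $A\cap T_j$ is an initial segment of $\Delta_{G,E}\,\mu_{F,E}H$, so $m(A\cap T_j)\le0$. These numbers sum to $m(A)=0$, so each is zero. Subtracting for consecutive $A$ gives $m(S_i\cap T_j)=0$.
\end{proof}

\subsection{Sheaves of Modules}

Let $\Mod[F]$ be the category of sheaves of modules on $\bC\Sigma^F$, with each arrow acting by pullback. For a path $u$, a local section $s$ of a module $N$ has an iterated pullback $u^*s$, and such sections generate $u^*N$. Iterated pullback is canonically isomorphic to pullback along the composite morphism \cite[Tag 0097]{Stacks}. By Proposition~\ref{prop:space}, each relation $u\sim w$ therefore gives a natural isomorphism
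\begin{equation}\label{eq:can}
c:u^*N\to w^*N,\qquad u^*s\mapsto w^*s.
\end{equation}
These are the $2$-cells written out on stalks in \cite[Sections 7.2 and 7.3]{Nor22}. Any pasting of the $c^{\pm1}$ again sends the pullback of $s$ along one path to its pullback along the other, and so is determined by the two paths. Thus $\Mod$ is a bimonoid.

\section{Invertible Sheaves}\label{sec:main}

\subsection{Local Generators}

Let $z\in\BF[F]$ and $H\in\Sig[F]$. Let $\bC[\M_{H,z}]$ be the $\bC[\M_H]$-module with $\bC$-basis $g^h$, $h\in\M_{H,z}$, and action $f^mg^h=g^{m+h}$. For any chamber $C\ge H$, the vector $v_C(z)$ agrees with $z$ on the initial segments of $H$, so
\begin{equation}\label{eq:free}
\M_{H,z}=v_C(z)+\M_H.
\end{equation}
Hence $\bC[\M_{H,z}]$ is free of rank one on
\[
e_C(z):=g^{v_C(z)}.
\]
The same generator serves for every $K\le H$, so the inclusion $\bC[\M_{H,z}]\subseteq\bC[\M_{K,z}]$ identifies the associated sheaves over $U_K$. Since inclusions compose, these sheaves glue to an invertible sheaf $\cO_z$ on $\bC\Sigma^F$, which is freely generated over $U_C$ by $e_C(z)$.

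We have $\M_{H,z}=\prod_i\M_{H_i,z_i}$ inside $\bZ I=\prod_i\bZ S_i$. Writing $g^h=g^{h|_{S_1}}\boxtimes\dots\boxtimes g^{h|_{S_k}}$ thus identifies $\cO_z$ with the external product $\cO_{z_1}\boxtimes\dots\boxtimes\cO_{z_k}$. Letting a morphism $z\to z+d$ act by $g^h\mapsto g^{h+d}$, we obtain the functors
\[
\varphi:\BF[F]\to\Mod[F],\qquad z\mapsto\cO_z
\]
of \cite[Sections 8.5 and 8.6]{Nor22}. Since $v_C(z+d)=v_C(z)+d$, we have
\begin{equation}\label{eq:shift}
\varphi(z\to z+d):e_C(z)\mapsto e_C(z+d).
\end{equation}

\subsection{The Comparison Maps}

For an arrow $\alpha:P\to Q$ and $z\in\BF[Q]$, we prescribe $\theta_\alpha:\alpha^*\cO_z\to\cO_{\alpha^*z}$ over each chart $U_H\subseteq\bC\Sigma^P$ by
\begin{equation}\label{eq:theta}
\theta_\alpha(\alpha^*g^h)=
\begin{cases}
g^{\alpha^*h}&\text{if }\hei_P(\alpha^*h)=\hei_P(\alpha^*z),\\
0&\text{otherwise,}
\end{cases}
\qquad h\in\M_{\alpha H,z}.
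\end{equation}
This formula contains all four of Norledge's $2$-cells. For $\sigma$, $\beta$ and $\Delta_{F,G}$ the first case always applies: $\sigma_F$ relabels the exponent, $\beta_F$ permutes the external factors, and $\Phi_{F,G}$ assembles the exponents within each lump of $G$. For $\mu_{F,G}$ we get $\Psi_{F,G}$, which splits an exponent over the lumps of $F$ when the pieces have the required heights, and gives zero otherwise.

\begin{prop}\label{prop:theta}
Formula \eqref{eq:theta} defines an isomorphism $\theta_\alpha:\alpha^*\cO_z\to\cO_{\alpha^*z}$, and for every chamber $C\in\Sig[P]$,
\begin{equation}\label{eq:gen}
\theta_\alpha\big(\alpha^*e_{\alpha C}(z)\big)=e_C(\alpha^*z)\qquad\text{over }U_C.
\end{equation}
\end{prop}
\begin{proof}
Since $\alpha(U_C)\subseteq U_{\alpha C}$, the two sheaves are freely generated over $U_C$ by $\alpha^*e_{\alpha C}(z)$ and $e_C(\alpha^*z)$. Let $\theta^C$ be the isomorphism over $U_C$ which matches these generators.

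Let $H\le C$ and $h\in\M_{\alpha H,z}$. By \eqref{eq:free}, $h=v+m$ with $v=v_{\alpha C}(z)$ and $m\in\M_{\alpha H}$. Lemma~\ref{lem:greedy} gives $v_C(\alpha^*z)=\alpha^*v$, so over $U_H$ we have
\[
\theta^C(\alpha^*g^h)=(\alpha^*f^m)\,g^{\alpha^*v}.
\]
The greedy vector $\alpha^*v$ has the same height as $\alpha^*z$. Hence $\hei_P(\alpha^*m)=0$ if and only if $\hei_P(\alpha^*h)=\hei_P(\alpha^*z)$, and by \eqref{eq:fun} the last display is exactly \eqref{eq:theta}.

The sections $\alpha^*g^h$ generate $\alpha^*\cO_z$ over $U_H$, and \eqref{eq:theta} does not mention $C$. So for chambers $B$ and $C$, the isomorphisms $\theta^B$ and $\theta^C$ agree on $U_B\cap U_C=U_{B\wedge C}$. They glue to the required $\theta_\alpha$.
\end{proof}

\subsection{The Homomorphism}

\begin{thm}[Norledge]\label{thm:main}
The functors $z\mapsto\cO_z$, together with the $2$-cells $\sigma_F$, $\beta_F$, $\Phi_{F,G}$, $\Psi_{F,G}$ given by \eqref{eq:theta}, form a strong homomorphism of bimonoids
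\[
\varphi:\BF\to\Mod.
\]
\end{thm}
\begin{proof}
The $\theta_\alpha$ are isomorphisms by Proposition~\ref{prop:theta}. Naturality and coherence are equalities between maps of invertible sheaves, so we may test them on one generator over the chart $U_C$ of each chamber $C$.

The naturality square of a morphism $z\to z+d$ commutes because, by \eqref{eq:shift} and \eqref{eq:gen}, both of its composites send $\alpha^*e_{\alpha C}(z)$ to $e_C\big(\alpha^*(z+d)\big)$.

For coherence, note that \eqref{eq:gen} extends from arrows to all paths $u$:
\[
\theta_u\big(u^*e_{uC}(z)\big)=e_C(u^*z).
\]
Indeed, by induction on length, the two maps in \eqref{eq:paste} act as
\[
\alpha^*u^*e_{u\alpha C}(z)\ \mapsto\ \alpha^*e_{\alpha C}(u^*z)\ \mapsto\ e_C(\alpha^*u^*z).
\]
Now let $u\sim w$ be any relation. We have $uC=wC$ by Section~\ref{sec:sigma}, while $u^*z=w^*z$ and $\varphi(c)=\mathrm{id}$ by Corollary~\ref{cor:bf}. By \eqref{eq:can}, $c$ sends the generator $u^*e_{uC}(z)$ to $w^*e_{wC}(z)$. So both sides of \eqref{eq:coh} send this generator to $e_C(u^*z)$, and they are equal.
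\end{proof}

\begin{remark}
Norledge supplements the theorem with two consequences of standard toric geometry, which can also be read off here. For a proper nonempty subset $A$ of a lump, let $D_A$ be the invariant prime divisor along which $f^m$ has order $-m(A)$. If $z$ has height zero, the definition of $\M_{H,z}$ says that $\cO_z=\cO\big(\sum_Az(A)D_A\big)$. Every invertible sheaf on a toric variety comes from an invariant Cartier divisor \cite[Theorem 4.2.1]{CLS11}, so the essential image of $\varphi$ consists of all invertible sheaves.

Moreover, $\cO_z$ is nef exactly when each local generator $e_C(z)$ extends to a global section \cite[Theorems 6.1.7 and 6.3.12]{CLS11}, that is, when $v_C(z)\le z$ for all $C$. This holds if the $z_i$ are submodular \cite{Edm70}. Conversely it implies submodularity, as one sees by choosing $C$ with $A\cap B$ and $A\cup B$ as initial segments. So generalized permutohedra index the nef invertible sheaves.
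\end{remark}

\end{document}
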